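\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\GMMS}{\mathrm{GMMS}}
\newcommand{\alloc}{\mathcal{A}}
\newcommand{\opt}{\mathcal{N}}

\title{\bfseries A Short Proof of Constant-Factor Approximation for\\ Nash Social Welfare Under Binary $\XOS$ Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods among agents with binary $\XOS$ valuations, accessed through value queries. Barman and Verma (2021) proved that the optimal Nash social welfare can be approximated within a factor of $288$ in polynomial time. Pyne, Viswanathan, Yang, and Zick (2026) lowered the factor to $6$ by means of a factor-revealing linear program.

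We give a short, self-contained proof of this theorem, with the factor $4.5$. The algorithm is the local search of Barman and Verma with smaller constants, and the analysis has two steps, each one paragraph long. Pricing every good at the reciprocal of its bundle's size gives the approximation ratio. The sum of the reciprocals of the bundle sizes decreases in every iteration, which gives the running time. The same argument also yields guarantees for social welfare, $p$-mean welfare, and groupwise maximin shares.
\end{abstract}

\section{Introduction}
The Nash social welfare \cite{Nash50} of an allocation of indivisible goods is the geometric mean of the values that the agents obtain. It is a standard compromise between total value and the value of the worst-off agent, and how well it can be maximized depends strongly on the class of valuations. For general $\XOS$ valuations, a polynomial number of value queries cannot yield an $n^{1-\varepsilon}$-approximation, where $n$ is the number of agents and $\varepsilon>0$ is fixed \cite{BBKS20}.

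Barman and Verma \cite{BV21} showed that this barrier disappears when every marginal value is zero or one. Their main theorem is a polynomial-time $288$-approximation for such \emph{binary} $\XOS$ valuations in the value-oracle model. Their algorithm is natural: an agent doubles her value whenever she can do so using her own goods, unassigned goods, and goods from much larger bundles. The analysis takes more work. It groups the agents by bundle size and by distance from their optimal value, proves a packing bound through repeated swaps, and estimates an infinite product. A separate smoothing argument bounds the running time.

Recently, Pyne, Viswanathan, Yang, and Zick \cite[Appendix~B]{PVYZ26} proved that the same algorithm is a $6$-approximation. To our knowledge, this is the best ratio known. Their analysis uses a factor-revealing linear program, together with exchange arguments about its optimal solutions. The present work shows that neither the groupings nor the linear program is needed.

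\paragraph{Our Results.}
All of the following concern one deterministic algorithm that uses only value queries.
\begin{enumerate}
\item Under binary $\XOS$ valuations, the algorithm finds a $4.5$-approximation of the optimal Nash social welfare in polynomial time (Theorem~\ref{thm:main}). This implies the main theorem of \cite{BV21}.

For the ratio, we spread one unit of price evenly over each bundle, so that all the goods together cost $n$. When the algorithm stops, an agent can gain a large factor only from a set of proportionally large price. Adding up these bounds and applying the AM--GM inequality completes the argument (Lemma~\ref{lem:ratio}). For the running time, we track the sum of the reciprocals of the bundle sizes instead of the Nash social welfare. The losses that an update causes can then simply be added (Lemma~\ref{lem:time}). This potential also permits the smaller constants behind the factor $4.5$.

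\item The additional guarantees obtained in \cite{BV21} carry over, with better constants. When the optimal Nash social welfare is positive, the output is a $2.5$-approximation for social welfare and is $\frac29$-$\GMMS$; the bounds in \cite{BV21} are $3+2\sqrt2$ and $\frac16$. More generally, the output approximates $p$-mean welfare within a factor of $\frac32+3^{1-p}$ for every $p\le 1$ (Theorems~\ref{thm:pmean} and~\ref{thm:gmms}).
\end{enumerate}
The proof of Theorem~\ref{thm:main} consists of Sections~\ref{sec:prelims} and~\ref{sec:nsw} and one paragraph in Appendix~\ref{app:prelims}. Its only outside ingredients are bipartite matching and the AM--GM inequality.

\paragraph{Additional Related Work.}
The design of the algorithm, including the initial matching and the use of non-wasteful bundles, is due to Barman and Verma \cite{BV21}. So are the basic facts in Section~\ref{sec:prelims}, which we prove again. Prices under which every agent spends one unit go back to Eisenberg and Gale \cite{EG59}. Garg, Husi\'c, Li, V\'egh, and Vondr\'ak \cite{GHLVV23} analyze a local search for submodular valuations with prices of total at most $n$, and Lemma~\ref{lem:ratio} follows that pattern. Our contribution is to observe that uniform prices within each bundle suffice here, and to pair them with the reciprocal potential.

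For the smaller class of binary submodular valuations, Nash social welfare can be maximized exactly \cite{BEF21}. With the stronger demand queries, a constant factor is achievable even for subadditive valuations \cite{DLRV24}. Share-based fairness under binary $\XOS$ valuations is studied by Chen, Li, Luo, and Zhang \cite{CLLZ26}.

\section{Notation and Preliminaries}
\label{sec:prelims}
An instance has agents $[n]=\{1,\dots,n\}$, goods $[m]$, and a valuation $v_i:2^{[m]}\to\mathbb{R}_+$ with $v_i(\emptyset)=0$ for each agent $i$. A value query returns $v_i(S)$ for a given agent $i$ and set $S$. An allocation $\alloc=(A_1,\dots,A_n)$ consists of pairwise disjoint bundles of goods, and $A_0$ denotes the set of goods that it leaves unassigned. The valuations below are monotone, so assigning these goods at the end cannot hurt.

\paragraph{Valuation Classes.}
A valuation $v$ has \emph{binary marginals} if $v(S\cup\{g\})-v(S)\in\{0,1\}$ for all sets $S$ and goods $g$. Such a valuation is monotone and integer-valued. Adding the goods of $S\setminus T$ to $T$ one at a time shows that
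\begin{equation}
\label{eq:lip}
v(S)\le v(S\cup T)\le v(T)+|S\setminus T| \qquad\text{for all } S,T\subseteq[m].
\end{equation}
In particular, $v(S)\le|S|$. A set $S$ is \emph{non-wasteful} if $v(S)=|S|$. Every subset $T$ of a non-wasteful set $S$ is non-wasteful, because \eqref{eq:lip} gives $v(T)\ge |S|-|S\setminus T|=|T|$.

A valuation is $\XOS$ if it is a pointwise maximum of additive functions, and \emph{binary $\XOS$} if it also has binary marginals. We use the $\XOS$ property only through the next proposition, which is proved in Appendix~\ref{app:prelims}.

\begin{proposition}
\label{prop:extract}
Let $v$ be binary $\XOS$, let $S\subseteq[m]$, and let $k$ be an integer with $1\le k\le v(S)$. Then a non-wasteful set $X\subseteq S$ of size $k$ exists and can be found with $|S|$ value queries.
\end{proposition}

\paragraph{Nash social welfare.}
We write $\NSW(\alloc)=\left(\prod_{i=1}^n v_i(A_i)\right)^{1/n}$. An allocation $\alloc$ is a $c$-approximation if $\NSW(\opt)\le c\cdot\NSW(\alloc)$ for every allocation $\opt$.

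\section{Approximation Algorithm for Nash Social Welfare}
\label{sec:nsw}
For the current allocation $\alloc$, write $a_i=|A_i|$ and
\[
G_i=[m]\setminus\bigcup_{j\in[n]\setminus\{i\}\,:\ a_j\le 3a_i}A_j .
\]
Thus $G_i$ consists of the goods of agent $i$, the unassigned goods, and the goods in bundles more than three times as large as hers. Algorithm~\ref{alg:main} lets an agent choose a new bundle from $G_i$ whenever this raises her value by at least one half of its current amount.

\begin{algorithm}[ht]
\caption{Local search}
\label{alg:main}
\textbf{Input:} Value-oracle access to binary $\XOS$ valuations $v_1,\dots,v_n$\\
\textbf{Output:} An allocation $\alloc=(A_1,\dots,A_n)$
\begin{algorithmic}[1]
\STATE By bipartite matching, find an allocation $\alloc$ with $v_i(A_i)=|A_i|=1$ for all $i$. If there is none, return an arbitrary allocation. \label{line:match}
\WHILE{some agent $i$ has $v_i(G_i)\ge\frac32a_i$}
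\STATE Find a set $X\subseteq G_i$ of size $k=\left\lceil\frac32a_i\right\rceil$ that is non-wasteful for $v_i$. \label{line:find}
\STATE Set $A_i\leftarrow X$, and set $A_j\leftarrow A_j\setminus X$ for all $j\ne i$.
\ENDWHILE
\RETURN $\alloc$
\end{algorithmic}
\end{algorithm}

If some allocation has positive Nash social welfare, then each of its bundles contains a good of value one to its owner (Proposition~\ref{prop:extract} with $k=1$), and Line~\ref{line:match} finds a matching. Otherwise every allocation is optimal. We may therefore assume that the matching exists.

Since $v_i(G_i)$ is an integer, the loop condition gives $v_i(G_i)\ge k$, and Proposition~\ref{prop:extract} implements Line~\ref{line:find}. By the definition of $G_i$, an agent $j\ne i$ who loses goods in an iteration starts that iteration with
\begin{equation}
\label{eq:donor}
a_j\ \ge\ 3a_i+1\ \ge\ 2k .
\end{equation}
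She loses at most $k$ goods, so she keeps at least $k$. Hence all bundles remain nonempty and non-wasteful, that is, $v_j(A_j)=a_j\ge1$ for every agent $j$ at all times.

The first lemma compares the output with an arbitrary allocation.

\begin{lemma}
\label{lem:ratio}
If Algorithm~\ref{alg:main} returns $\alloc$, then every allocation $\opt=(N_1,\dots,N_n)$ satisfies
\[
\frac1n\sum_{i=1}^n\frac{v_i(N_i)}{v_i(A_i)}<\frac92 .
\]
\end{lemma}
\begin{proof}
At termination $v_i(G_i)<\frac32a_i$ for every agent $i$, so \eqref{eq:lip} gives
\begin{equation}
\label{eq:stop}
v_i(S)<\tfrac32a_i+|S\setminus G_i|\qquad\text{for all } S\subseteq[m].
\end{equation}
Price each good of $A_j$ at $1/a_j$, for $j\in[n]$, and each unassigned good at $0$. Let $\pi(S)$ be the total price of $S$, and note that $\pi([m])=n$. A good outside $G_i$ lies in a bundle of size at most $3a_i$, so its price is at least $1/(3a_i)$. Hence $|N_i\setminus G_i|\le 3a_i\,\pi(N_i)$. As the sets $N_i$ are disjoint, \eqref{eq:stop} yields
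\[
\sum_{i=1}^n\frac{v_i(N_i)}{a_i}<\sum_{i=1}^n\left(\frac32+3\pi(N_i)\right)\le\frac32n+3n. \qedhere
\]
\end{proof}

The second lemma bounds the running time.

\begin{lemma}
\label{lem:time}
Algorithm~\ref{alg:main} performs at most $12nm^2$ iterations and runs in polynomial time.
\end{lemma}
\begin{proof}
The potential $\Phi=\sum_{j=1}^n 1/a_j$ starts at $n$ and stays positive. Consider an iteration in which agent $i$ receives $X$, with all sizes $a_j$ taken at its start. Since $k\ge\frac32a_i$, the term of agent $i$ falls by $\frac1{a_i}-\frac1k\ge\frac1{3a_i}$. If another agent $j$ loses $x_j>0$ goods, then by \eqref{eq:donor} her term rises by
\[
\frac1{a_j-x_j}-\frac1{a_j}=\frac{x_j}{a_j(a_j-x_j)}\le\frac{x_j}{(3a_i+1)\,k}.
\]
The numbers $x_j$ add up to at most $k$. Therefore $\Phi$ falls by at least $\frac1{3a_i}-\frac1{3a_i+1}\ge\frac1{12m^2}$, which bounds the number of iterations. The initial matching and each iteration take polynomial time.
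\end{proof}

The main result now follows.

\begin{theorem}
\label{thm:main}
Given value-oracle access to binary $\XOS$ valuations, Algorithm~\ref{alg:main} computes a $4.5$-approximation of the optimal Nash social welfare in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:time}, the algorithm returns an allocation $\alloc$ in polynomial time. For any allocation $\opt$, the AM--GM inequality and Lemma~\ref{lem:ratio} give
\[
\frac{\NSW(\opt)}{\NSW(\alloc)}=\left(\prod_{i=1}^n\frac{v_i(N_i)}{v_i(A_i)}\right)^{1/n}\le\frac1n\sum_{i=1}^n\frac{v_i(N_i)}{v_i(A_i)}<\frac92 . \qedhere
\]
\end{proof}

\begin{remark}
The algorithm of \cite{BV21} has the constants $2$ and $4$ in place of $\frac32$ and $3$. Both proofs apply to it as well. The prices give the ratio $2+4=6$, as in \cite{PVYZ26}, and $\Phi$ falls by at least $\frac1{2a_i}-\frac1{4a_i}\ge\frac1{4m}$ per iteration. With our constants, the Nash social welfare could not serve as the potential: an update may turn bundle sizes $(2,7)$ into $(3,4)$, which lowers their product.
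\end{remark}

\section{Social Welfare and Groupwise Maximin Share Guarantees}
This section is not needed for Theorem~\ref{thm:main}. It records two further consequences of \eqref{eq:stop}. As in \cite{BV21}, we assume that the optimal Nash social welfare is positive, so that the initial matching exists. Throughout, $\alloc$ is the output of Algorithm~\ref{alg:main}.

For a real number $p\le1$ with $p\neq0$, the $p$-mean of $x\in\mathbb{R}_+^n$ is $M_p(x)=\left(\frac1n\sum_i x_i^p\right)^{1/p}$, taken to be $0$ if $p<0$ and some $x_i=0$. We let $M_0$ be the geometric mean. The $p$-mean welfare of an allocation is the $p$-mean of the agents' values. The case $p=1$ is social welfare divided by $n$.

\begin{theorem}
\label{thm:pmean}
For every real $p\le1$, the allocation $\alloc$ approximates the optimal $p$-mean welfare within a factor of $\frac32+3^{1-p}$. In particular, it is a $2.5$-approximation for social welfare.
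\end{theorem}
\begin{proof}
Fix an allocation $\opt$ and let $y_i=v_i(N_i)$. Price each good of $A_j$ at $a_j^{p-1}$ and each unassigned good at $0$, for a total of $\sum_j a_j^p$. Since $p\le1$, a good outside $G_i$ costs at least $(3a_i)^{p-1}$, so $a_i^{p-1}|N_i\setminus G_i|$ is at most $3^{1-p}$ times the price of $N_i$. Multiplying \eqref{eq:stop}, for $S=N_i$, by $a_i^{p-1}$ and summing over $i$ gives
\[
\sum_{i=1}^n a_i^{p-1}y_i\le\left(\tfrac32+3^{1-p}\right)\sum_{i=1}^n a_i^p .
\]
The function $M_p$ is concave, so it lies below its tangent plane at $a=(a_1,\dots,a_n)$. That is,
\[
M_p(y)\le M_p(a)+\nabla M_p(a)\cdot(y-a)=M_p(a)\,\frac{\sum_i a_i^{p-1}y_i}{\sum_i a_i^p}\le\left(\tfrac32+3^{1-p}\right)M_p(a). \qedhere
\]
\end{proof}

\subsection{Groupwise Maximin Shares}
The following notion, from \cite{BBKN18}, asks for a maximin share guarantee within every group of agents. We use the version for partial allocations given in \cite{BV21}.

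\begin{definition}
An allocation $\alloc$ is $\alpha$-$\GMMS$ if, for every group $R\subseteq[n]$, every agent $i\in R$, and every partition $(B_1,\dots,B_{|R|})$ of $A_0\cup\bigcup_{j\in R}A_j$, we have $v_i(A_i)\ge\alpha\min_t v_i(B_t)$.
\end{definition}

\begin{theorem}
\label{thm:gmms}
The allocation $\alloc$ is $\frac29$-$\GMMS$.
\end{theorem}
\begin{proof}
Fix $R$, $i$, and a partition as in the definition. The partitioned goods that lie outside $G_i$ come from fewer than $|R|$ bundles, each of size at most $3a_i$. Hence some part $B_t$ has $|B_t\setminus G_i|\le3a_i$, and \eqref{eq:stop} gives $v_i(B_t)<\frac92a_i$.
\end{proof}

\section{Conclusion and Future Work}
One system of prices and one potential function suffice to prove a constant-factor approximation for Nash social welfare under binary $\XOS$ valuations. We chose the constants to keep the proof short, and we do not claim that $4.5$ is best possible. The known $\mathrm{NP}$-hardness factor is $1.0042$ \cite{BV21}, so a wide gap remains. Barman and Verma also asked for constant-factor approximations of $p$-mean welfare. Theorem~\ref{thm:pmean} provides one for each fixed $p\le1$, under the positivity assumption made there, which loses no generality when $p\le0$. Our bound grows as $p\to-\infty$, and it would be interesting to obtain one that is independent of $p$.

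\appendix
\section{Missing Proof from Section~\ref{sec:prelims}}
\label{app:prelims}

\begin{proof}[Proof of Proposition~\ref{prop:extract}]
Start with $X=S$, examine each good $g\in S$ once, and delete it from $X$ if $v(X\setminus\{g\})\ge k$. The final set has $v(X)\ge k$, so it is nonempty. Every $g\in X$ failed the test when it was examined, and the set has only shrunk since, so $v(X\setminus\{g\})\le k-1$. As marginals are at most one, $v(X)=k$. Because $v$ is $\XOS$, there is an additive function $\ell\le v$ with $\ell(X)=v(X)$; the procedure does not need to know it. For every $g\in X$,
\[
\ell(\{g\})=\ell(X)-\ell(X\setminus\{g\})\ge v(X)-v(X\setminus\{g\})\ge1 .
\]
Summing over $g\in X$ gives $|X|\le\ell(X)=v(X)\le|X|$. Hence $|X|=v(X)=k$.
\end{proof}

\end{document}
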